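# Optimal Single-Copy Distillation of Hyperentangled Photons with Asymmetric Mode Filters

Claude

*Autonomous unpublished manuscript*

## Abstract

Single-copy distillation converts entanglement in several degrees of freedom of one photon pair into a cleaner Bell state. It has recently been implemented on a chip, using a parity check between path and transverse electric mode to remove bit flips. Under general noise of strength $p$, parity checks on two or three entangled qubits leave an error linear in $p$. We show theoretically that, with three qubits per photon, two different passive mode filters reduce the error to $(9/4)^{1/3}p^{4/3}$ at leading order. This beats every stabilizer protocol for input fidelities of at least $144/145$, by a factor that diverges as $p\to0$. We prove that the scaling is optimal: over all local operations and classical communication, the least error at success probability $P$ is of order $p(p+P)^{1/3}$. We also prove that $n$ degrees of freedom of any fixed dimensions cannot give an error below order $p^{\lceil n/2\rceil}$. Adding modes to a two-degree-of-freedom encoding therefore cannot remove its first-order error.

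## I. Introduction

Quantum networks need entangled pairs that are cleaner than those delivered by their sources and channels. Distillation provides them by sacrificing some noisy entanglement to detect errors in the rest [1, 2].

For photons, the sacrificed entanglement can be carried by the same particles as the output. A hyperentangled pair holds a Bell state in each of several degrees of freedom (DOFs) [3], and linear optics couples these DOFs deterministically. This allows single-copy distillation [4–7]. Forbes *et al.* implemented it on a silicon chip with the path and transverse electric (TE) mode DOFs [8]. Their controlled-NOT (CNOT) parity check raised the Bell fidelity by 9.1% on average over a range of bit flip probabilities.

That check does not detect phase errors. If each DOF is depolarized to fidelity $1-p$, the model also used for hyperentangled repeaters [9], it leaves an error $2p/3+O(p^2)$. Photons can be entangled in three DOFs [10], which permits a second check and an error $p/3+O(p^2)$ [11]. Jansen *et al.* determined the best bilocal Clifford protocols by enumeration [12]. With three pairs, all of them leave a linear error, since a code that detects every single-qubit error needs four qubits [13].

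Less is known beyond Clifford operations. Semidefinite programs give numerical bounds for two and three pairs [14], and variational searches give particular protocols [15]. General resource-theoretic bounds exclude errors below order $p^n$ for $n$ pairs [16]. For three pairs, these results leave the exponent between 1 and 3.

In this work, we show that the exponent is $4/3$. We give filters that attain it, and determine the optimal trade-off with success probability up to constant factors. We also find the optimal exponent for up to six qubit DOFs, and for any number of DOFs of large prime dimension. All results are analytical.

## II. Setup

Alice and Bob each hold one photon with $n$ DOFs, of dimensions $d_1,\dots,d_n\ge2$. Each DOF is independently in the isotropic state of fidelity $1-p$, where $0<p\le1/2$. For a qubit this is

$$
\rho=(1-p)\,|\Phi^+\rangle\langle\Phi^+|+\tfrac p3\left(I-|\Phi^+\rangle\langle\Phi^+|\right),
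\qquad y:=\frac{p}{3(1-p)} . \tag{1}
$$

Here $y$ is the probability of a given Pauli error relative to no error. Random local rotations bring any two-qubit state of fidelity $1-p$ to this form [1].

A protocol uses local operations and classical communication (LOCC) and succeeds with probability $P>0$. On success, it outputs two qubits with fidelity $1-\varepsilon$ to $|\Phi^+\rangle$. Our lower bounds allow arbitrary local ancillas and any number of communication rounds.

The simplest protocols are fixed filters. With $N=\prod_i d_i$ modes per photon, Alice applies a $2\times N$ matrix $A$ and Bob applies the transpose of an $N\times2$ matrix $B$. Once scaled to unit operator norm, each filter is a passive interferometer with two retained outputs [17]. The protocol succeeds when both photons leave through retained outputs.

An error $W$ on the input produces the output amplitude matrix $AWB$. It is harmless when this matrix is a multiple of the identity, including zero. Projection onto a quantum code, as in a parity check, corresponds to $A=B^\dagger$.

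## III. Filter Design

Consider three qubit DOFs, for example path, TE mode and time bin. Define

$$
|S_1\rangle=|100\rangle+|010\rangle+|001\rangle,\qquad
|S_2\rangle=|011\rangle+|101\rangle+|110\rangle .
$$

For $0<t\le1$, we take

$$
\begin{aligned}
A&=|0\rangle\big(\langle000|+t^2\langle S_2|\big)+2t^3\,|1\rangle\langle111|,\\
B&=\big(t|S_2\rangle-t^3|000\rangle\big)\langle0|+\big(|111\rangle-t^2|S_1\rangle\big)\langle1| .
\end{aligned}\tag{2}
$$

Each output combines at most four input modes, and no input feeds both outputs. With $\sigma^+=|1\rangle\langle0|$ and $\sigma^-=|0\rangle\langle1|$, each qubit $i$ satisfies

$$
AB=-AZ_iB=2t^3I,\qquad A\sigma_i^-B=0,\qquad A\sigma_i^+B=2t^4(\sigma^+-\sigma^-). \tag{3}
$$

Phase errors and lowering errors on one qubit are thus harmless, and raising errors are suppressed in amplitude by $t$. This needs different filters for the two photons. If $A=B^\dagger$, the raising and lowering terms are adjoints and have equal size.

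The price is that a double lowering error is enhanced in amplitude by order $t^{-2}$. The two main contributions to $\varepsilon$ scale as $pt^2$ and $p^2/t^4$, and they balance at order $p^{4/3}$.

Writing $s=t^2$, the exact performance is

$$
\frac{\varepsilon}{1-\varepsilon}=\frac eg,\qquad P=\frac{(1-p)^3s^3(g+e)}{(1+3s^2)^2}, \tag{4}
$$

where

$$
\begin{aligned}
g={}&1+3y+\tfrac34y^2\big[(1+y)(s^{-2}+2)+s^2(9+y)\big],\\
e={}&6ys(1+y+y^2)+3y^2(1+2s^{-1})\\
&+\tfrac34y^2\big[(1+y)(s^{-2}+2)+s^2(1+9y)\big]+y^3(1+3s+4s^3+s^{-3}).
\end{aligned}\tag{5}
$$

The derivation is given in the Supplemental Material, which also contains the proofs of the three results below.

**Result 1.** *With $s=(y/4)^{1/3}$, the filters (2) give*

$$
\varepsilon=(9/4)^{1/3}p^{4/3}+O(p^{5/3}). \tag{6}
$$

*For every $p\le1/145$, they satisfy $\varepsilon/(1-\varepsilon)<0.94\,y$. In contrast, every protocol on the same input in which Alice uses only stabilizer operations has $\varepsilon/(1-\varepsilon)\ge y$, whatever Bob does.*

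At this setting $P\simeq p/12$. Replacing Alice's filter by a complete measurement, followed by one message to Bob, raises this to $P\simeq2p/3$ with the same output state. At $p=10^{-3}$, the error is below $1.5\times10^{-4}$, while stabilizer protocols cannot go below $3.3\times10^{-4}$.

Related ideas appear in earlier work. Quasi-distillation trades success probability for fidelity through nearly singular filters [18]. Approximate codes can outperform exact ones [19], and border-rank algorithms approach exactly impossible tasks through a small parameter [20]. To our knowledge, the filters (2) and their fractional exponent are new.

## IV. Limits of Single-Copy Entanglement Distillation

Let $\varepsilon_*(p,P)$ be the infimum of the output error over LOCC protocols on three qubit DOFs that succeed with probability at least $P$.

**Result 2.** *There are absolute constants $c,C>0$ such that, for all $0<p\le1/2$ and $0<P\le1$,*

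$$
c\,p\,(p+P)^{1/3}\le\varepsilon_*(p,P)\le C\,p\,(p+P)^{1/3}. \tag{7}
$$

The filters (2) attain the upper bound when $p+P$ is small. No protocol improves on their exponent $4/3$, however rarely it succeeds. Their low success probability is also unavoidable, since an error of order $p^{4/3}$ forces $P=O(p)$. The proof further shows that every filter pair with $A=B^\dagger$ has an error at least of order $p$. The improvement is therefore unavailable to projection onto any code, stabilizer or not.

One might hope to obtain the same improvement from two DOFs by using more paths or higher TE modes. The next result excludes this.

**Result 3.** *For any $n$ and any dimensions $d_1,\dots,d_n$, there is a constant $c>0$, depending only on these dimensions, such that every LOCC protocol satisfies*

$$
\varepsilon\ge c\,p^{\lceil n/2\rceil}. \tag{8}
$$

*This order is attained when all dimensions equal a prime $d\ge n$, and for qubits when $n=1,2,4,5,6$.*

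The quantum Singleton bound limits the distance of a code to $\lceil n/2\rceil$ [21]. Result 3 extends this limit on error suppression to all postselected protocols, improving the order $p^n$ of Ref. [16]. It is consistent with the violation of the Singleton bound by two-way protocols in Ref. [22], which concerns correcting errors without rejecting the output.

For qubit DOFs, Results 2 and 3 give the optimal exponents:

| Number of DOFs | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| Exponent of $p$ in $\varepsilon$ | 1 | 1 | 4/3 | 2 | 3 | 3 |

These exponents do not depend on exact depolarization. Suppose that each DOF is a mixture of the ideal state, with weight $1-p$, and a fixed full-rank state, with weight $p$. The input then lies between two constant multiples of the isotropic input in operator order. For any protocol, $P$ and $P\varepsilon$ change only by bounded factors.

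## V. Conclusions

We have shown that asymmetric mode filters distill three noisy qubit DOFs to an error of order $p^{4/3}$, whereas stabilizer protocols leave an error of order $p$. The exponent and its cost in success probability are optimal over all LOCC protocols. Two DOFs leave a linear error in any dimension, so three is the smallest number that allows superlinear suppression.

These are limits for ideal optics, and they do not raise the measured fidelities of Ref. [8]. The advantage proved here needs a third DOF with independent noise, input fidelities above about 99.3%, and accurately set filters. We have not shown that the prefactor in Eq. (6) is optimal. Future work could determine this prefactor, and test whether asymmetric filters also outperform codes on seven or more qubits.

---

# Supplemental Material

## S1. Description of a General Protocol

We write $\|\cdot\|$ for the Frobenius norm, and $M^\circ=M-\tfrac12(\operatorname{tr}M)I$ for the traceless part of a $2\times2$ matrix. The symbols $\lesssim$ and $O(1)$, and the word "bounded", refer to constants that depend only on $d_1,\dots,d_n$.

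Let $W$ run over the $N^2$ tensor products of generalized Pauli operators. Define

$$
\pi(W)=\prod_{i\in\operatorname{supp}W}\frac{p}{(d_i^2-1)(1-p)} .
$$

The input is the maximally entangled state with error $W$ on Alice's photon, with probability $(1-p)^n\pi(W)$. Each factor in $\pi$ is at most one, so

$$
\pi(WV)\ge\pi(W)\pi(V), \tag{S1}
$$

where phases of products are ignored.

The filter $A\otimes B^T$ maps the component with error $W$ to $N^{-1/2}\sum_{jk}(AWB)_{jk}|jk\rangle$. The weights of the output along and orthogonal to $|\Phi^+\rangle$ are therefore proportional to

$$
G=\sum_W\pi(W)\,\tfrac12|\operatorname{tr}AWB|^2,\qquad
E=\sum_W\pi(W)\,\|(AWB)^\circ\|^2 . \tag{S2}
$$

The successful part of any LOCC protocol has product Kraus operators $A_j\otimes B_j^T$. Hence

$$
P(1-\varepsilon)=\frac{(1-p)^n}{N}\sum_jG_j,\qquad
P\varepsilon=\frac{(1-p)^n}{N}\sum_jE_j,\qquad
\sum_j\|A_j\|^2\|B_j\|^2\le N^2 . \tag{S3}
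$$

The last inequality is the trace of the condition that total probability is at most one. Our lower bounds use only Eq. (S3), so they hold for all separable operations.

## S2. Performance of the Filters

On each qubit, we may replace $X,Y$ in Eq. (S2) by $\sqrt2\sigma^+,\sqrt2\sigma^-$. This is a unitary change of basis between errors of equal probability.

The filters are symmetric under qubit permutations, so the following table covers every error. On a qubit $i$ without a ladder operator, set $\zeta_i=1$ for $I$ and $\zeta_i=-1$ for $Z$. The matrix is $M=AWB/(2t^3)$, with the factors $\sqrt2$ omitted.

| Ladder operators | Placements | Nonzero entries of $M$ |
|---|---|---|
| none | 1 | $M_{00}=(\zeta_1\zeta_2+\zeta_1\zeta_3+\zeta_2\zeta_3-1)/2,\quad M_{11}=\zeta_1\zeta_2\zeta_3$ |
| $\sigma_1^+$ | 3 | $M_{01}=-t(\zeta_2+\zeta_3)/2,\quad M_{10}=t\zeta_2\zeta_3$ |
| $\sigma_1^-$ | 3 | $M_{01}=(\zeta_2\zeta_3-1)/(2t)$ |
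| $\sigma_1^+\sigma_2^+$ | 3 | $M_{00}=-t^2/2,\quad M_{11}=-t^2\zeta_3$ |
| $\sigma_1^+\sigma_2^-$ | 6 | $M_{00}=\zeta_3/2$ |
| $\sigma_1^-\sigma_2^-$ | 3 | $M_{00}=1/(2t^2)$ |
| $\sigma_1^+\sigma_2^+\sigma_3^+$ | 1 | $M_{10}=-t^3$ |
| $\sigma_1^+\sigma_2^+\sigma_3^-$ | 3 | $M_{01}=-t/2$ |
| $\sigma_1^+\sigma_2^-\sigma_3^-$ | 3 | none |
| $\sigma_1^-\sigma_2^-\sigma_3^-$ | 1 | $M_{01}=1/(2t^3)$ |

Write $G=8s^3g$ and $E=8s^3e$. An error with $\ell$ ladder operators and $k$ operators $Z$ contributes $2^\ell y^{\ell+k}|\operatorname{tr}M|^2/4$ to $g$, and $2^\ell y^{\ell+k}\|M^\circ\|^2/2$ to $e$. Summing the table gives Eq. (5).

The rows of $A$ are orthogonal, with squared norms $1+3s^2$ and $4s^3$. The columns of $B$ are orthogonal, with squared norms $3s+s^3$ and $1+3s^2$. For $s\le1$, both operator norms are thus $\sqrt{1+3s^2}$. Normalizing the filters and using Eq. (S3) gives Eq. (4).

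For the version with a message, Alice measures with the 64 Kraus operators $AV/(\sqrt8\|A\|)$, where $V$ runs over the Pauli operators. This measurement is complete because $\sum_VV^\dagger A^\dagger AV=8\|A\|^2I$. Bob then uses $V^\dagger B$ in place of $B$. Since $VWV^\dagger=\pm W$, every outcome gives the same state. The success probability is multiplied by $8(1+3s^2)/(1+3s^2+4s^3)$.

Now set $y=4s^3$. Equation (5) becomes

$$
\frac ey=9s+24s^2+y\Big[7+3s+(6s+\tfrac32)(1+y)+\tfrac34s^2(1+9y)+y(1+3s+y)\Big].
$$

Together with $g=1+O(y)$, this gives Eq. (6). The condition $p\le1/145$ is equivalent to $s\le1/12$, where the bracket is below 10. As $g\ge1$,

$$
\frac{\varepsilon}{1-\varepsilon}\le y\,(9s+24s^2+40s^3)<0.94\,y .
$$

This proves the first part of Result 1.

For the upper bound in Result 2, Eq. (4) gives $P\ge s^3/128$. Equation (5) gives $e\lesssim ys$ whenever $y\le s^3\le1$. For a target probability $P_0$ with $128(p+P_0)\le1$, choose $s^3=128(p+P_0)$. Then $P\ge P_0$ and $\varepsilon\lesssim p(p+P_0)^{1/3}$. Otherwise, keep one DOF and discard the others. This always succeeds, with $\varepsilon=p\lesssim p(p+P_0)^{1/3}$.

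## S3. Stabilizer Protocols

Stabilizer operations consist of Clifford gates, Pauli measurements, stabilizer ancillas and discarding, with arbitrary classical control. They have Kraus operators $A$ whose entries form, up to normalization, a four-qubit stabilizer state.

There is then a Pauli operator $V$ of weight at most one, and a Pauli operator $\sigma\ne I$ on the output, such that $AV=\pm\sigma A$. If the output qubit is unentangled in that stabilizer state, take $V=I$. Otherwise, $A^\dagger$ is proportional to the encoder of a three-qubit stabilizer code. No three-qubit code of dimension two has distance two [13], so it has a logical Pauli operator $V$ of weight one.

For any $2\times2$ matrix $M$, projecting $\sigma M$ onto $\sigma$ gives $\|(\sigma M)^\circ\|^2\ge|\operatorname{tr}M|^2/2$. Hence, for any $B$,

$$
E=\sum_W\pi(VW)\,\|(\sigma AWB)^\circ\|^2\ge yG .
$$

Summing over Kraus operators gives $\varepsilon/(1-\varepsilon)\ge y$ and completes Result 1.

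## S4. Techniques for the Lower Bounds

Fix one Kraus operator, with $B\neq0$. We describe Bob's filter by the vector polynomial

$$
b(z)=B\,(-z,1)^T .
$$

Primes denote derivatives in $z$. The first lemma shows that the output must be noisy if likely errors can map $b(z)$ to its derivative. For an operator $Q=\sum_Vq_VV$, expanded in generalized Pauli operators, define

$$
\nu(Q)=\sum_V|q_V|^2/\pi(V).
$$

Call $Q$ *$k$-body* if it is a sum of terms that each act on at most $k$ DOFs. In that case $\nu(Q)\lesssim\|Q\|^2p^{-k}$.

**Lemma 1.** *If $b'(z)=Qb(z)+w$ at some point with $|z|=1$, then for every $A$,*

$$
G\lesssim\big(1+\nu(Q)\big)E+\|A\|^2\|w\|^2 . \tag{S4}
$$

*Proof.* Every $2\times2$ matrix $M$ satisfies

$$
\begin{aligned}
(1,z)M(-z,1)^T&=(1,z)M^\circ(-z,1)^T,\\
(1,z)M(-1,0)^T&=-\tfrac12\operatorname{tr}M+(1,z)M^\circ(-1,0)^T .
\end{aligned}
$$

Multiplying the hypothesis on the left by $(1,z)AW$ therefore gives

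$$
\tfrac12|\operatorname{tr}AWB|\le\sqrt2\,\|(AWB)^\circ\|+2\sum_V|q_V|\,\|(AWVB)^\circ\|+\sqrt2\,\|A\|\|w\| .
$$

Square this, multiply by $\pi(W)$ and sum over $W$. By the Cauchy–Schwarz inequality and Eq. (S1), the middle term contributes at most a constant times

$$
\nu(Q)\sum_{W,V}\pi(W)\pi(V)\|(AWVB)^\circ\|^2\le N^2\nu(Q)E .
$$

The other two terms contribute at most constants times $E$ and $\|A\|^2\|w\|^2$. ∎

The second lemma chooses $z$.

**Lemma 2.** *Given at most $m$ polynomials of degree at most $r$, there is a point with $|z|=1$ at which every nonzero polynomial $q$ in the list satisfies $q(z)\ne0$ and $|q'(z)/q(z)|\le r(mr+1)/2$.*

*Proof.* The nonzero polynomials have at most $mr$ zeros in total. The $(mr+1)$-th roots of unity are separated by at least $4/(mr+1)$. One of them is therefore at distance at least $2/(mr+1)$ from all the zeros. At this point, use $q'/q=\sum_j(z-z_j)^{-1}$, where $z_j$ are the zeros of $q$. ∎

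Given such a list, call a rational function *regular* if it is identically zero, or is a constant times a product of boundedly many nonzero listed polynomials and their inverses. When $m$ and $r$ are bounded, a regular function $\phi$ obeys $\phi'(z)=\kappa\,\phi(z)$ at the chosen point, with $\kappa=O(1)$. It vanishes there only if it vanishes identically. These bounds are independent of the coefficients of $B$.

## S5. Any Number of Degrees of Freedom

Split the DOFs into groups of sizes $\lceil n/2\rceil$ and $\lfloor n/2\rfloor$. Regard $b(z)$ as a matrix $R(z)$, with rows indexed by the first group and columns by the second. Apply Lemma 2 to all minors of $R$. The rank of $R$ at the chosen point then equals its rank as a matrix of rational functions.

Perform Gaussian elimination with complete pivoting at this point, always selecting a remaining entry of largest modulus. After fixed row and column permutations, this gives an identity of rational matrices,

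$$
R=L\,\Gamma\,U .
$$

Here $L$ is unit lower triangular, $U$ is unit upper triangular, and $\Gamma$ is rectangular diagonal. Their nonconstant entries are ratios of minors of $R$, and so are regular.

The choice of pivots makes every entry of $L$ and $U$ at most one in modulus at the chosen point. Thus $L^{-1}$, $U^{-1}$, $L'$ and $U'$ are bounded there. Also $\Gamma'=H\Gamma$ for a bounded diagonal matrix $H$. Differentiation gives

$$
R'=\big(L'L^{-1}+LHL^{-1}\big)R+R\,\big(U^{-1}U'\big).
$$

Each term acts on one group only. Hence $b'=Qb$ with $Q$ bounded and $\lceil n/2\rceil$-body, and Lemma 1 gives $G\lesssim p^{-\lceil n/2\rceil}E$. Summing with Eq. (S3) proves Eq. (8).

To attain this order, let $B$ be an isometry into a code of distance $\delta$, and set $A=B^\dagger$. Then $(AWB)^\circ=0$ for every error of weight below $\delta$. Thus $G\ge2$ and $E\lesssim p^\delta$.

Polynomial codes $[[2m-1,1,m]]_d$ exist for every prime $d\ge2m-1$ [23]. Take $m=\lceil n/2\rceil$ and discard any spare DOF. For qubits, use the $[[4,2,2]]$ code when $n=4$ and the $[[5,1,3]]$ code when $n=5,6$ [24]. When $n=1,2$, keep one DOF. This completes Result 3.

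## S6. Three Qubit Degrees of Freedom

**Normal form.** Write $b=\sum_xb_x|x\rangle$. Select a string $x$ for which $b_x$ is not identically zero, and relabel it as $000$ by bit flips. Define

$$
u_1=\frac{b_{100}}{b_{000}},\quad u_2=\frac{b_{010}}{b_{000}},\quad u_3=\frac{b_{001}}{b_{000}},\qquad
K=\prod_i(I+u_i\sigma_i^+).
$$

Then $b=b_{000}Kf$, where

$$
f=|000\rangle+\alpha_1|011\rangle+\alpha_2|101\rangle+\alpha_3|110\rangle+\eta|111\rangle . \tag{S5}
$$

This is a triangular version of the five-term form for three qubits [25]. Its Cayley hyperdeterminant is $\Delta=\eta^2+4\alpha_1\alpha_2\alpha_3$.

The functions $b_{000}^2\alpha_i$, $b_{000}^3\eta$ and $b_{000}^6\Delta$ are polynomials of degree at most six. Apply Lemma 2 to the list containing every $b_x$ and these polynomials for every choice of the selected string. At the resulting point, select the string with the largest $|b_x(z)|$. Now $u_i$, $\alpha_i$, $\eta$ and $\Delta$ are regular and bounded at $z$, and $K^{\pm1}$ are bounded. All equations below are evaluated at this point.

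We have

$$
b'=\Big(\frac{b_{000}'}{b_{000}}+\sum_iu_i'\sigma_i^+\Big)b+b_{000}Kf' .
$$

The bracket is a bounded one-body operator. Conjugation by $K$ preserves $k$-body operators and changes their norms by bounded factors. Therefore, if $f'=(Q_1+Q_2)f+v$ with $Q_1$ one-body and $Q_2$ two-body, Lemma 1 gives

$$
G\lesssim\Big(\frac{1+\|Q_1\|^2}{p}+\frac{\|Q_2\|^2}{p^2}\Big)E+\|v\|^2\|A\|^2\|B\|^2 . \tag{S6}
$$

**Diagonal operators.** Consider a vector

$$
m_1\alpha_1|011\rangle+m_2\alpha_2|101\rangle+m_3\alpha_3|110\rangle+m\eta|111\rangle ,
$$

and call $m_1+m_2+m_3-2m$ its *defect*. If the defect is zero, this vector equals $Df$ for the one-body operator

$$
D=\sum_i(m-m_i)\,|1\rangle\langle1|_i .
$$

Below, $D$ denotes any bounded operator of this form.

By regularity, $f'$ is such a vector with bounded coefficients. Let $\theta=O(1)$ be its defect. If some $\alpha_i$ or $\eta$ vanishes identically, its coefficient is free, and we choose it so that $\theta=0$. Whenever $\theta=0$, Eq. (S6) gives $G\lesssim E/p$, which already implies the bounds (S10) below.

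We may thus assume that $\theta\ne0$ and that all $\alpha_i$ and $\eta$ are nonzero. Order the qubits so that $|\alpha_1|\le|\alpha_2|,|\alpha_3|$.

**Three expressions for the derivative.** Each of the vectors $\theta\alpha_1|011\rangle=\theta\alpha_1\sigma_2^+\sigma_3^+f$ and $-\tfrac12\theta\eta|111\rangle$ has bounded coefficients and defect $\theta$. Subtracting either from $f'$ leaves defect zero, so

$$
f'=Df+\theta\alpha_1\sigma_2^+\sigma_3^+f, \tag{S7}
$$

$$
f'=Df-\tfrac12\theta\eta|111\rangle . \tag{S8}
$$

For the third expression, let $J=\alpha_1\alpha_2\alpha_3/\eta^2$, so that $J'/J=\theta$. Since $\theta\ne0$, the regular function $\Delta/\eta^2=1+4J$ is not identically zero. Its logarithmic derivative is bounded, which gives

$$
\frac{4\theta\alpha_1\alpha_2\alpha_3}{\Delta}=O(1),\qquad
\frac{\theta\eta^2}{\Delta}=\theta-\frac{4\theta\alpha_1\alpha_2\alpha_3}{\Delta}=O(1).
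$$

The bounded one-body operator $T=\sigma_1^--\alpha_2\sigma_3^+-\alpha_3\sigma_2^+$ satisfies

$$
Tf=\eta|011\rangle-2\alpha_2\alpha_3|111\rangle .
$$

Set $\tau=\theta\alpha_1\eta/\Delta$. The vector $\tau Tf$ has coefficients $m_1=\theta\eta^2/\Delta$, $m_2=m_3=0$ and $m=-2\theta\alpha_1\alpha_2\alpha_3/\Delta$. These are bounded, and its defect is $\theta$. The same two estimates also bound $\tau$, giving

$$
f'=Df+\tau Tf,\qquad
|\tau|\lesssim\frac{|\alpha_1\eta|}{\max\{|\eta|^2,|\alpha_1|^3\}}\le\min\big\{|\alpha_1|^{-1/2},|\eta|^{-1/3}\big\}. \tag{S9}
$$

The last step uses $\max\{a,a'\}\ge a^{1/2}a'^{1/2}$ and $\max\{a,a'\}\ge a^{2/3}a'^{1/3}$ for $a,a'>0$.

**Bounds for one Kraus operator.** We insert these expressions into Eq. (S6). First, use Eq. (S7) if $|\alpha_1|\le p^{1/3}$, and Eq. (S9) otherwise. Second, for any $0<h\le1$, use Eq. (S8) if $|\eta|\le h$, and Eq. (S9) otherwise. This gives, respectively,

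$$
G\lesssim p^{-4/3}E,\qquad
G\lesssim\frac{E}{p\,h^{2/3}}+h^2\|A\|^2\|B\|^2 . \tag{S10}
$$

**Bounds for a protocol.** Summing the first inequality with Eq. (S3) gives $\varepsilon\gtrsim p^{4/3}$. Summing the second gives

$$
P(1-\varepsilon)\le C_0\Big(\frac{P\varepsilon}{p\,h^{2/3}}+h^2\Big)
$$

for an absolute constant $C_0\ge1$. Choose $h^2=P/(4C_0)$. If $\varepsilon\le1/2$, then

$$
\varepsilon\ge\frac{p\,h^{2/3}}{4C_0}\gtrsim pP^{1/3},
$$

and for $\varepsilon>1/2$ the bound $\varepsilon\gtrsim pP^{1/3}$ is immediate. Together, the two bounds give $\varepsilon\gtrsim p(p+P)^{1/3}$. This completes Result 2.

Finally, if $A=B^\dagger$, the term $W=I$ in Eq. (S2) gives $G\ge\|A\|^2\|B\|^2/2$. Taking $h$ to be a sufficiently small constant in Eq. (S10) yields $E\gtrsim pG$. This proves the statement about code projections in Section IV.
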